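\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.3cm]{geometry}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\small \bf ON THE UPPER LIMIT TO THE MASS OF CARRIERS OF
GRAVITATIONAL INTERACTION}

{\small {\bf Abstract:} Massive carriers give gravity a finite range. In the
expanding Universe this makes large-scale potentials decay and raises the
quadrupole of the microwave background. We derive a lower bound on the
quadrupole without expanding in the mass. Within linear cosmology with a
screened Poisson equation, the Planck measurement then requires a range above
1.0 Gpc, i.e.\ a mass below $1.13\times10^{-68}$ kg ($6.4\times10^{-33}$ eV),
at 95\% confidence. At one standard deviation the range exceeds 1.3 Gpc,
against 0.8 Gpc for the best earlier Yukawa limit. For carriers with an
arbitrary spectrum of masses we obtain
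$\langle m^{-2}\rangle^{-1/2}<5.2\times10^{-68}$ kg.

\medskip
\noindent{\bf Key words:} \ graviton, mass spectrum, Yukawa potential,
microwave background

\medskip
\noindent{\bf PACS:} \ 04.50.Kd Modified theories of gravity. \ 14.70.Kv
Gravitons. \ 98.70.Vc Background radiations}

\bigskip

In paper [1] Krasnoholovets estimated the mean mass of ``inertons'', his
proposed carriers of gravitation, at $10^{-57}$ to $10^{-45}$ kg, and argued
that their masses form a broad spectrum. Here we ask which masses observation
permits. We do not use the inerton model. We treat the masses as rest masses
of exchanged quanta, so that a carrier of mass $m$ has the Yukawa range
$\lambda=\kappa^{-1}=\hbar/mc$ [2].

Let a probability measure $\sigma$ describe how the gravitational coupling is
shared among the carriers. At physical wave number $p$ the Newtonian potential
is multiplied by
\begin{equation}\label{mu}
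\mu(p)=\int\frac{p^2\,d\sigma(\kappa)}{p^2+\kappa^2}\equiv
\frac{p^2}{p^2+M^2(p)} .
\end{equation}
For a single mass $M=\kappa$. In general $M^2/p^2$ decreases to zero as $p$
grows. The integrand is concave in $\kappa^{-2}$, so Jensen's inequality gives
$M\ge\bar\kappa\equiv(\int\kappa^{-2}d\sigma)^{-1/2}$.

We insert (\ref{mu}) in the standard parametrization of modified gravity [3].
The two metric potentials are equal, matter is conserved, and the source of
the Poisson equation, the comoving density contrast, is multiplied by $\mu$.
The background is flat $\Lambda$CDM with $\Omega=0.315$ and $H_0=67.4$
km/s/Mpc. The primordial fluctuations are Gaussian and adiabatic, with
${\cal P_R}=2.10\times10^{-9}(k/0.05\,{\rm Mpc}^{-1})^{-0.035}$ [4]. These are
the assumptions of the paper.

Put $c=H_0=1$, so that the unit of length is 4448 Mpc. For a mode of comoving
wave number $k$ and scale factor $a$ write
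\[
p=k/a,\qquad q=4\pi G\rho=-\dot H=\frac{3\Omega}{2a^3},\qquad X=p^2+3q,
\qquad Y=M^2/X .
\]
Let $\Phi$ be the potential, $-\nabla u/a$ the velocity and $\delta$ the
density contrast in the Newtonian gauge, and let $Z=3\Phi-\delta$. The Euler
equation, the continuity equation and the screened Poisson equation
$(p^2+M^2)\Phi=-q(\delta+3Hu)$ become
\begin{equation}\label{sys}
\dot u=\Phi,\qquad \dot Z=p^2u,\qquad (X+M^2)\Phi=q(Z-3Hu).
\end{equation}
We normalize the growing mode by $\Phi\to1$, $Hu\to2/3$, $Z\to5$ as $t\to0$.
For $M=0$ we have the familiar solution of general relativity,
\[
\Phi_0={}_2F_1\Big(\frac13,1;\frac{11}6;-\frac{1-\Omega}{\Omega}a^3\Big),
\qquad Hu_0=\frac53-\Phi_0,\qquad Z_0=5+\frac{p^2\Phi_0}{q}.
\]
Its growth rate $f=d\ln(a\Phi_0)/d\ln a=qu_0/(H\Phi_0)$ lies between 0 and 1.

Let us show first that any spectrum makes the potential decay monotonically.
Put $h=\Phi/\Phi_0$, $r=u/u_0$ and $z=Z/Z_0$. Then (\ref{sys}) reads
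\begin{equation}\label{ratios}
\dot r=\frac{\Phi_0}{u_0}(h-r),\qquad \dot z=\frac{p^2u_0}{Z_0}(r-z),\qquad
(1+Y)h=z+\beta(z-r),
\end{equation}
where $\beta=3qHu_0/(X\Phi_0)>0$. The quantity
\[
\epsilon=\frac{Y}{1+\beta}=\frac{M^2/p^2}{1+5q/(p^2\Phi_0)}
\]
starts from zero and does not decrease, because
$q/(p^2\Phi_0)\propto1/(a\Phi_0)$. Define $B=z-r$ and $A=\epsilon r-B$. From
(\ref{ratios}) we get $r-h=(1+\beta)A/(1+Y)$. Hence $\dot r=-\alpha_1A$ and
$\dot z=-\alpha_2B$ with $\alpha_1,\alpha_2>0$, and
\[
\dot A=\dot\epsilon r-(1+\epsilon)\alpha_1A+\alpha_2B,\qquad
\dot B=\alpha_1A-\alpha_2B .
\]
While $r>0$ we have $A+B\ge0$. So at most one of $A$, $B$ can be negative, and
that one has a positive derivative. Both start from zero, and therefore neither
becomes negative. It follows that $(1+Y)h\ge z\ge r>0$, so $u$ grows and $r$
never reaches zero. At all times, then, $0<h\le r\le z\le1$.

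Differentiating the last equation of (\ref{sys}) gives
\begin{equation}\label{hprime}
(1+Y)\frac{dh}{d\ln a}=-(2+s)Yh-f\,[(1+Y)h-r],\qquad
s=\frac{d\ln M^2}{d\ln a}\ge-2 .
\end{equation}
Neither term on the right is positive. Hence the decayed fraction of the
potential, $v=1-\Phi$, lies between 0 and 1 and grows with time.

Next we bound $v$ from below. Subtracting the massless solution from
(\ref{sys}) we find
\[
\Phi_0\,[M^2-(X+M^2)(1-h)]=q\int_0^t dt'\,(\Phi_0-\Phi)(t')
\Big[3H(t)-\int_{t'}^tp^2dt''\Big].
\]
Here $0\le(\Phi_0-\Phi)(t')\le\Phi_0(t')[1-h(t)]$. The last bracket is at most
$3H(t)-p^2(t)(t-t')$, whose positive part integrates to at most $9H^2/(2p^2)$.
The right side is therefore at most $9qH^2(1-h)/(2p^2)$, which gives
\begin{equation}\label{low1}
v\ge1-\frac{\Phi_0W}{W+M^2},\qquad W=p^2+3q+\frac{9qH^2}{2p^2\Phi_0}.
\end{equation}
If we bound the bracket by $3H(t)$ instead, the right side is at most
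$q(5-3\Phi_0)(1-h)$. Then $W$ is replaced by $p^2+5q/\Phi_0$, and since
$\Phi_0\le1$,
\begin{equation}\label{low2}
v\ge\frac{M^2}{M^2+p^2+5q}.
\end{equation}

For a single mass ($s=0$) two more facts hold. First, (\ref{hprime}) and
$h\le r\le1$ give $dh/d\ln a\ge-3Y$. The slope
$n=d\ln Y/d\ln a=(2p^2+9q)/X$ decreases with time, so $1-h\le3Y/n$ and
\begin{equation}\label{up}
v\le1-\Phi_0+\frac{\kappa^2}{V},\qquad V=\frac23p^2+3q .
\end{equation}
Second, $v$ does not increase with $k$. Indeed, (\ref{hprime}) can be written
as $dh/d\ln a=-(2+f)h+(2h+fr)/(1+Y)$, and $Y$ decreases with $k$. Subtract the
solution $(h,r)$ for a smaller $k$ from that for a larger $k$. By this equation
and (\ref{ratios}), whenever the lesser of the two differences is negative, its
derivative is nonnegative. Both differences start from zero, so they remain
nonnegative.

We can now turn to the microwave background. Label time by the comoving
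distance $\chi=\int_a^1[\Omega a+(1-\Omega)a^4]^{-1/2}da$, so that $v$
decreases with $\chi$. Last scattering, $a=1/1091$, is at $\chi_*=3.132$. The
temperature source there is $\delta/3+\Phi=2\Phi-5/3$, and $2\dot\Phi$ is added
along the ray [5]. After an integration by parts the quadrupole transfer
function is, up to sign,
\begin{equation}\label{S}
S(k)=2\int_0^{\chi_*}v(k,\chi)\,kj_2'(k\chi)\,d\chi-\frac13j_2(k\chi_*).
\end{equation}
This is the usual large-angle approximation, which omits the radiation
density, the Doppler term and reionization.

The expected quadrupole power is
$D_2=3C_2/\pi=12\,T_0^2\,(3/5)^2\int{\cal P_R}S^2\,d\ln k$, with $T_0=2.7255$
K. For $k\le3$ we have ${\cal P_R}\ge2.44\times10^{-9}$. By the
Cauchy--Schwarz inequality, for any $k_1<k_2\le3$,
\begin{equation}\label{CS}
D_2\ge78\,300\ \mu{\rm K}^2\times\frac{L^2}{\ln(k_2/k_1)},\qquad
L=\int_{k_1}^{k_2}S\,d\ln k .
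\end{equation}
We shall use $\int j_2(x)\,dx/x=-E(x)$, where $E(x)=(\sin x-x\cos x)/x^3$.
Recall that $j_2$ rises up to $x=3.342$, falls to a value above $-0.140$ at
$x=7.29$, and rises again up to $x=10.6$. On the first of these intervals
$j_2'(x)/x$ decreases.

Consider a single mass with $\kappa\le20$, and take $k_1=1.6$, $k_2=3$. Then
\[
L=2\int_0^{\chi_*}J\,d\chi-\frac13K(\chi_*),\qquad
J=\int_{1.6}^3v\,j_2'(k\chi)\,dk,\qquad K=E(1.6\chi)-E(3\chi).
\]
Here $K'=\int_{1.6}^3j_2'(k\chi)\,dk$ and $K(\chi_*)=-0.0307$. We divide the
line of sight into three parts.

For $\chi\le1.1$ the weight $j_2'(k\chi)\,dk$ is positive, and $W$ increases
with $k$ on $[1.6,3]$. Since $j_2'(x)/x$ decreases, the mean of $W$ with this
weight is at most its mean with the weight $k\,dk$. The latter is obtained by
the replacements $k^2\to5.78$ and $k^{-2}\to0.1953$. The bound (\ref{low1}) is
convex and decreasing in $W$. So on a cell $[\chi_{i-1},\chi_i]$ Jensen's
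inequality gives $J\ge v_iK'$, where $v_i$ is the bound (\ref{low1}) at
$\chi_i$ with this mean $W$.

For $1.1\le\chi\le2.4$ the weight is positive below $\hat k=3.342/\chi$ and
negative above it. As $v$ does not increase with $k$, we have
$J\ge v(\hat k,\chi)K'$. The function $K$ rises to its maximum $0.1778$ near
$\chi=1.45$ and then falls. We use (\ref{low1}) where $K$ rises and (\ref{up})
where it falls. Along the curve $k=\hat k$ both bounds decrease with $\chi$,
because $a\chi$ decreases for $\chi\ge1.1$. We therefore evaluate (\ref{low1})
at the right end of each cell and (\ref{up}) at the left end. The rise beyond
$\chi=1.4$ is discarded.

For $\chi\ge2.4$ we discard the positive part of $j_2'$. The negative part has
total weight at most $K(2.4)+0.140\ln(3/1.6)<0.139$, and there
$v\le v(3.342/2.4,\,2.4)$.

The rising cells are listed below. In the last three rows $W$ is taken at
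$k=\hat k$. In all the tables $\Phi_0$, $W$, $V$ and $v_i$ are rounded in the
safe direction, and the quoted sums allow for the rounding of the weights.

\begin{center}\small
\begin{tabular}{ccccc|ccc}
$\chi_i$&$a$&$\Phi_0$&$W$&$K_i$&$v_i\ (\kappa=3.4)$&$v_i\ (\kappa=4.4)$&
$v_i\ (\kappa=20)$\\ \hline
0.1&.9070&.823&9.6&.0021&.626&.727&.980\\
0.2&.8259&.853&11.8&.0084&.569&.676&.975\\
0.3&.7541&.879&14.4&.0186&.512&.625&.969\\
0.4&.6899&.901&17.6&.0321&.456&.570&.962\\
0.5&.6317&.920&21.5&.0484&.401&.515&.953\\
0.6&.5785&.936&26.4&.0665&.349&.460&.942\\
0.7&.5297&.949&32.5&.0857&.299&.405&.928\\
0.8&.4844&.960&40.2&.1049&.254&.352&.912\\
0.9&.4423&.969&50.2&.1234&.212&.300&.891\\
1.0&.4029&.976&63.1&.1402&.175&.253&.867\\
1.1&.3660&.982&80.3&.1546&.141&.208&.835\\
1.2&.3314&.987&118&.1659&.101&.152&.775\\
1.3&.2989&.990&141&.1736&.085&.129&.741\\
1.4&.2682&.993&177&.1774&.067&.104&.695
\end{tabular}
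\end{center}

With $K_0=0$, the sum $R(\kappa)=\sum v_i(K_i-K_{i-1})$ satisfies
\[
R(3.4)>0.0506,\qquad R(4.4)>0.0669,\qquad R(20)>0.1591 .
\]
In the next table $w$ is the fall of $K$ in the cell that begins at $\chi$. Its
last entry is the weight found above for $\chi\ge2.4$.

\begin{center}\small
\begin{tabular}{c|ccccccccc}
$\chi$&1.4&1.5&1.6&1.7&1.8&1.9&2.0&2.2&2.4\\ \hline
$a$&.2682&.2395&.2125&.1872&.1636&.1416&.1212&.0852&.0556\\
$K$&.1774&.1772&.1731&.1652&.1540&.1399&.1237&.0873&.0502\\
$w$&.0006&.0041&.0079&.0112&.0141&.0162&.0364&.0371&.139\\
$1-\Phi_0$&.0075&.0054&.0038&.0026&.0018&.0012&.0008&.0003&.0001\\
$V$&126&160&212&289&409&602&923&2500&8660
\end{tabular}
\end{center}

We find $\sum w(1-\Phi_0)<0.0002$ and $\sum w/V<0.00024$. Collecting the three
parts,
\begin{equation}\label{L}
L\ge2\,[R(\kappa)-0.0002-0.00024\,\kappa^2]+0.0102 .
\end{equation}
The right side exceeds 0.105 at $\kappa=3.4$, 0.134 at $\kappa=4.4$ and 0.135
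at $\kappa=20$. It is concave in $\kappa^2$, since each $v_i$ is, so on any
interval it is smallest at an end. Hence $L>0.105$ for $3.4\le\kappa\le20$ and
$L>0.134$ for $4.4\le\kappa\le20$.

We can treat the heavier carriers for an arbitrary spectrum. Let
$\bar\kappa\ge20$ and take $k_1=0.8$, $k_2=1.6$. The function
$T_k(\chi)=\min\{j_2(k\chi),j_2(k\chi_*)\}$ does not decrease on $[0,\chi_*]$,
and it agrees with $j_2(k\chi)$ at both ends. Because $v$ decreases with
$\chi$,
\[
\int v\,d(j_2-T_k)=-\int(j_2-T_k)\,dv\ge0 .
\]
So $j_2$ may be replaced by $T_k$ in the integral in (\ref{S}). By
(\ref{low2}), on the cell ending at $\chi_i$ we have
$v\ge v_i=400a^3/(400a^3+2.56a+2.3625)$, with $a=a(\chi_i)$. Also
\[
\tilde K(\chi)\equiv\int_{0.8}^{1.6}T_k\,d\ln k
=E(0.8\chi)-E(k_c\chi)+E(k_c\chi_*)-E(1.6\chi_*),
\]
where $k_c$ solves $j_2(k\chi)=j_2(k\chi_*)$, and $k_c=1.6$ if there is no
solution in the interval.

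\begin{center}\small
\begin{tabular}{c|ccccccccc}
$\chi_i$&0.6&0.8&1.0&1.2&1.4&1.6&1.8&2.0&2.2\\ \hline
$k_c$&1.6&1.6&1.587&1.523&1.461&1.404&1.350&1.299&1.252\\
$\tilde K_i$&.0221&.0380&.0570&.0767&.0956&.1132&.1290&.1428&.1546\\
$v_i$&.952&.926&.885&.819&.716&.569&.386&.210&.087
\end{tabular}
\end{center}

This gives $\sum v_i(\tilde K_i-\tilde K_{i-1})>0.1022$, while
$\tilde K(\chi_*)<0.1853$. Hence $L>0.2044-0.0618>0.142$. Inserting the three
bounds on $L$ in (\ref{CS}), we obtain
\begin{equation}\label{D}
\begin{array}{ll}
D_2>1370\ \mu{\rm K}^2&\mbox{for every single mass with }\kappa\ge3.4,\\
D_2>2230\ \mu{\rm K}^2&\mbox{for every single mass with }\kappa\ge4.4,\\
D_2>2270\ \mu{\rm K}^2&\mbox{for every spectrum with }\bar\kappa\ge20.
\end{array}
\end{equation}

The quadrupole measured by Planck is $\hat D=226\ \mu{\rm K}^2$ [6]. On the
full sky $5\hat D/D_2$ has a chi-square distribution with five degrees of
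freedom. If $D_2>2230\ \mu{\rm K}^2$, so low a value has probability below
0.009. The terms omitted from (\ref{S}) are of relative order $\tau\simeq0.05$,
the optical depth, or smaller. If we lower the bound by 10\% to allow for them,
and raise $\hat D$ to $300\ \mu{\rm K}^2$ to allow for foregrounds, the
probability is still only 0.02.

The observed quadrupole is also somewhat low for massless gravity, which
predicts $D^{(0)}\simeq1020\ \mu{\rm K}^2$ and gives a probability of 0.047. We
therefore assign confidence levels more cautiously, from the likelihood ratio
to the massless case,
\[
-2\Delta\ln{\cal L}=5\Big[\ln\frac{D_2}{D^{(0)}}+\frac{\hat D}{D_2}
-\frac{\hat D}{D^{(0)}}\Big],
\]
which increases with $D_2$ for $D_2>\hat D$. It exceeds 1.1 in the first case
of (\ref{D}) and 3.3 in the other two. The conventional thresholds are 1 for
one standard deviation and 2.71 for a one-sided 95\% limit. So a single carrier
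has $\lambda>1.3$ Gpc at one standard deviation, and at 95\% confidence
\begin{equation}\label{main}
\lambda>1.0\ {\rm Gpc},\qquad
m<4.4\,\hbar H_0/c^2<1.13\times10^{-68}\ {\rm kg},\qquad
mc^2<6.4\times10^{-33}\ {\rm eV}.
\end{equation}
At the same confidence any spectrum of carriers obeys
\begin{equation}\label{spec}
\Big(\int m^{-2}d\sigma\Big)^{-1/2}<20\,\hbar H_0/c^2<5.2\times10^{-68}\
{\rm kg}.
\end{equation}

Other authors have limited the Yukawa range of a single carrier. Mariani et
al.\ [7] obtained about 40 pc from planetary ephemerides, and Choudhury et al.\
[8] about 100 Mpc from weak lensing. The strongest earlier limit known to us is
that of Loeb [9], who inferred 0.8 Gpc at one standard deviation from the 2MASS
galaxy dipole. He quotes $5\times10^{-32}$ eV, using $\lambda=2\pi\hbar/mc$.
With $\lambda=\hbar/mc$ his range corresponds to $8\times10^{-33}$ eV, so it is
the ranges that should be compared. Ours is longer by a factor of 1.6 at equal
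confidence, and our 95\% limit already exceeds his limit at one standard
deviation.

The idea of testing long-distance gravity through the time dependence of the
potentials is not new. Bin\'etruy and Silk [10] proposed it for
higher-dimensional gravity. Afshordi, Geshnizjani and Khoury [11] studied
resonance gravitons with an extra scalar force. They found that the large-angle
anisotropy is generically excessive unless the crossover scale is far beyond
the Hubble radius, but that a suitable difference between the two metric
potentials allows 300--600 Mpc. What is added here is the set of inequalities
(\ref{low1})--(\ref{up}) and (\ref{D}) for the Yukawa law itself, and the
limits that follow from them.

These limits assume that (\ref{sys}) and the primordial power law hold on
scales near the Hubble radius, which [7--9] do not need. They do not apply to
theories in which nonlinear effects remove the Yukawa form [2,12], or in which
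the two potentials differ. The limits from the dispersion of gravitational
waves, of order $10^{-23}$ eV [13], are less model dependent. Smaller numbers
than (\ref{main}) exist for the mass parameters of particular theories [14],
for instance $6.6\times10^{-34}$ eV in extended minimal massive gravity [15].
They rest on the cosmological dynamics of those theories rather than on a
Yukawa range, and we do not improve them.

Thus, under the stated assumptions, gravity cannot be carried solely by quanta
with rest masses of $10^{-57}$ to $10^{-45}$ kg, however they are distributed.
That interval lies more than ten orders of magnitude above the limit
(\ref{spec}). The much lighter values also mentioned in [1], $10^{-70}$ kg for
very slow atoms and Zhuk's $10^{-69}$ kg, are not excluded. A broad spectrum
must reach below $5.2\times10^{-68}$ kg, and a single carrier must be lighter
than $1.13\times10^{-68}$ kg.

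\end{document}
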